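# Unified Extended Irreversible Thermodynamics and the return to equilibrium of large-amplitude relativistic flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Unified Extended Irreversible Thermodynamics (UEIT), the second law prevents a fluid from drifting away from global equilibrium. It does not guarantee that equilibrium is ever reached. In the first part of this work we prove that it is reached exponentially fast, for nonlinear flows of arbitrary amplitude in a container on a stationary spacetime. The theory must be thermodynamically stable, with positive viscosities and heat conductivity, and the flow must remain in a compact set of states with bounded gradients. For flows that are regular on the scale of the relaxation time $\epsilon$, the rate is of order $\min(\epsilon,1/\epsilon)$, which is optimal. In the second part we allow shocks of any strength, under a scale-invariant bound on the variation of the fields. Relaxation then holds if and only if no two local equilibrium states can be joined by a jump that produces no entropy. The 14-field theories with a convex equation of state pass this test. We construct a causal 19-field fluid, with positive transport coefficients, that fails it and sustains a temperature jump forever.

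## 1. Introduction

An isolated dissipative fluid is expected to have two properties:

i- If it starts close to global equilibrium, it stays close.

ii- Wherever it starts, it eventually reaches global equilibrium.

Gavassino and Antonelli [1] traced the first property back to the second law. They considered theories with algebraic constitutive relations, first-order field equations and an exact entropy inequality, which they called UEIT. The class contains the Israel–Stewart theory [2,3] and the divergence-type theories [4,5]. If the entropy is maximal at equilibrium, it is a Lyapunov function. Property (ii) is listed in [1] as a physical requirement, but is not derived.

Much of the later work has sharpened the linear theory. The entropy deficit is the flux of an information current [6], whose positivity implies linear causality [7] and symmetric hyperbolicity [8]. Serantes [9] recently obtained a converse at the level of dispersion relations.

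Nonlinear decay has mainly been studied for small perturbations of a constant state in flat space. Under the condition of Shizuta and Kawashima [10], small smooth solutions exist globally and decay [11–13]; see [14] for systems without an entropy. In one space dimension, Ruggeri and Serre [15] proved asymptotic $L^2$ stability for zero-mass disturbances, and Dafermos [16] constructed exponentially decaying periodic solutions of small variation. For large data, the model result is that of Desvillettes and Villani [17,18]. They showed that solutions of the Boltzmann equation relax faster than any power of time, provided that their moments and all their derivatives stay bounded and a pointwise lower bound holds.

Our aim is to prove property (ii) for UEIT, with no restriction to small amplitude, flat spacetime or smooth flows. Like [17], the result is conditional: it holds for as long as the solution exists and obeys certain bounds. These bounds involve at most one derivative, and the decay is exponential. When shocks are present, we find a finite-amplitude obstruction that no linear analysis can detect, and we show that it is the only one in the class of flows considered.

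The use of Korn's inequality to prove relaxation comes from [17]. Approximating a field by rigid motions on small cells is an idea from nonlinear elasticity [19,20]. We apply both to the Killing equation in spacetime, on cells of the size of the mean free path.

Section 2 illustrates the problem with a toy model. Section 3 states the assumptions and the theorem, which is proved in Sections 4 and 5. Section 6 contains the applications.

The metric is a fixed background with signature $(-,+,+,+)$, and the speed of light and Boltzmann's constant are set to 1. The indices $\nu,\rho,\mu$ are spacetime indices, $a,b$ refer to an orthonormal frame, and $i,j$ to the four coordinates of a chart.

## 2. What the second law leaves open: a minimal example

Consider a density $y$ on a circle, transported by two fluxes $\mathbf q=(q_1,q_2)$:

$$
\partial_t y+\partial_x\big(\mathbf m'(y)\cdot\mathbf q\big)=0,\qquad \partial_t\mathbf q+\partial_x\mathbf m(y)=-\mathbf q/\epsilon .
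$$

Smooth solutions obey an exact second law,

$$
\tfrac12\partial_t\big(y^2+|\mathbf q|^2\big)+\partial_x\big(y\,\mathbf m'\cdot\mathbf q\big)=-|\mathbf q|^2/\epsilon .
$$

The entropy production sees only $\mathbf q$. To conclude that $y$ becomes uniform, one needs the field equations, which tell us that $\mathbf q$ can stay small only if $\mathbf m(y)$ is nearly constant.

Now take $\mathbf m=(\cos y,\sin y)$. In the slow limit, $y$ obeys the heat equation with diffusivity $\epsilon|\mathbf m'|^2=\epsilon$. Nevertheless, a profile with $\mathbf q=0$ in which $y$ jumps between $0$ and $2\pi$ is an exact static solution. Positive transport coefficients are therefore not enough once discontinuities are allowed.

In a fluid there is a further difficulty. The states that do not dissipate include rigid rotations and gravitational stratifications, so equilibrium is not uniform.

## 3. UEIT in a container

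### 3.1 Fields and hydrodynamic equations

The spacetime is $\mathbb R\times\Sigma$. Here $\Sigma$ is a compact, connected, orientable 3-manifold, whose smooth boundary (the wall) may be empty. The metric is smooth and independent of $t$, the vector $\partial_t$ is timelike, and the slices $\Sigma_t$ are spacelike. The size of $\Sigma$ is our unit of length.

Since $\Sigma$ is parallelizable, we can fix a $t$-independent orthonormal frame $e_a=e_a^i\partial_i$. We identify tensors with their frame components, whose Euclidean norm is $|\cdot|$.

Following Lindblom [21], we split the independent components of the fields as

$$
\varphi=(z,\mathbb A),\qquad z=(\alpha,\beta_\nu),\qquad \beta_\nu=u_\nu/\Theta .
$$

Here $\Theta$ is the temperature, $u^\nu$ is the velocity, and $\alpha$ is the chemical potential divided by $\Theta$. The dissipation fields $\mathbb A$ vanish in local equilibrium, and their number is arbitrary. The admissible states form an open set $\mathcal S$. We assume that $(z,\mathbb A)\in\mathcal S$ implies $(z,0)\in\mathcal S$, and that $\mathcal S_0=\{z:(z,0)\in\mathcal S\}$ is convex.

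The entropy current $s^\nu$ and the conserved currents $J^\nu=(n^\nu,T^{\nu\rho})$ are smooth functions of $\varphi$. At $\mathbb A=0$ they describe a perfect fluid with pressure $P$ and density $n>0$, so that

$$
\chi^\nu:=P\beta^\nu,\qquad d\chi^\nu=J^\nu\cdot dz,\qquad s^\nu=\chi^\nu-z\cdot J^\nu . \tag{1}
$$

The hydrodynamic equations, which include $\nabla_\nu J^\nu=0$, are covariant and quasilinear. In frame components they read

$$
M^a(\varphi)\,e_a(\varphi)+G(x,\varphi)=I(\varphi)/\epsilon . \tag{2}
$$

All the coefficients are smooth, and $G$ collects the connection terms. The parameter $\epsilon>0$ is the relaxation time in units of the container size, i.e. the Knudsen number. The theory is of *divergence type* if the left-hand side is $\nabla_\nu F^\nu(\varphi)$, with $J^\nu$ among the components of $F^\nu$. In that case $M^a=\partial F^a/\partial\varphi$.

### 3.2 The assumptions on the theory

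We introduce the information current [6,7] and the Killing operator:

$$
E^\nu(\varphi|z')=\chi^\nu(z')-s^\nu(\varphi)-z'\cdot J^\nu(\varphi),\qquad \mathsf Dz=\big(\nabla_\nu\alpha,\ \nabla_{(\nu}\beta_{\rho)}\big).
$$

We make three assumptions. The constants in them are positive, and uniform when the arguments range over compact sets.

**i- Thermodynamic stability.** For every timelike covector $\xi_\nu$ that is positive on future-directed vectors, $\xi_\nu E^\nu(\varphi|z')\ge c\,|\varphi-(z',0)|^2$.

**ii- Strict second law.** We have $I(z,0)=0$, and solutions satisfy $\nabla_\nu s^\nu\ge c|\mathbb A|^2/\epsilon$.

**iii- Complete dissipation.** For a field with $\mathbb A\equiv0$, the left-hand side of (2) vanishes at a point if and only if $\mathsf Dz=0$ there. Equivalently, it equals $\Lambda(z)\mathsf Dz$ with an injective matrix $\Lambda$.

Assumption iii says that shear, expansion and the thermal force each drive some dissipation field. In the slow limit, this is the positivity of the two viscosities and of the heat conductivity. It implies the Shizuta–Kawashima condition, because a non-trivial plane wave never satisfies $\mathsf Dz=0$. Some such assumption is needed: a purely bulk-viscous fluid, for example, has steady shear flows.

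From (1) and assumption i we obtain, for two local equilibrium states,

$$
\xi_\nu\,(z_1-z_2)\cdot\big[J^\nu(z_1,0)-J^\nu(z_2,0)\big]=\xi_\nu\big[E^\nu(z_1,0|z_2)+E^\nu(z_2,0|z_1)\big]\ge c|z_1-z_2|^2 . \tag{3}
$$

For theories of divergence type, we shall also consider a fourth condition.

**iv- No reversible jumps.** There are no states $z_1\neq z_2$ in $\mathcal S_0$ and no covector $\xi\ne0$ such that

$$
\xi_\nu F^\nu(z_1,0)=\xi_\nu F^\nu(z_2,0),\qquad \xi_\nu s^\nu(z_1,0)=\xi_\nu s^\nu(z_2,0). \tag{4}
$$

### 3.3 Isolated flows

A *flow* is either a Lipschitz solution of (2) or, in a theory of divergence type, a bounded distributional solution of locally bounded variation that satisfies the inequality in assumption ii. In both cases $\sigma:=\nabla_\nu s^\nu$ is a non-negative measure.

Let $\mathcal Y$ be the finite-dimensional space of pairs $Y$, each made of a constant and a Killing vector tangent to the wall. The flow is *isolated* if $s^\nu$ and all the currents $Y\cdot J^\nu$ have no flux through the wall. More precisely, their balance laws must hold also against test functions that do not vanish on the wall. The charges of the currents $Y\cdot J^\nu$ are then conserved. If $\partial_t$ is the only symmetry, they are just the particle number and the energy.

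Let $\varphi_*=(z_*,0)$ be a global equilibrium, with $\alpha_*$ constant and $\beta_*$ a constant multiple of $\partial_t$. A rotating equilibrium is described in corotating coordinates. If the flow has the same charges as $\varphi_*$, its entropy deficit is

$$
\Delta(t):=S_*-S(t)=\int_{\Sigma_t}E^t(\varphi|z_*)\sqrt{-g}\,d^3x .
$$

The integrand is a smooth function of $\varphi$ with a zero minimum at $\varphi_*$. Hence, as long as $\varphi$ stays in a compact set,

$$
c\,\|\varphi-\varphi_*\|^2_{L^2(\Sigma_t)}\le\Delta(t)\le C\,\|\varphi-\varphi_*\|^2_{L^2(\Sigma_t)},\qquad \Delta(t_1)-\Delta(t_2)=\sigma\big((t_1,t_2)\times\Sigma\big). \tag{5}
$$

For discontinuous flows these relations hold at almost all times, and $\Delta(0)$ means $\Delta(0^+)$. Equation (5) is the Lyapunov stability of [1], written in the relative entropy form of Dafermos [22].

### 3.4 The equilibrium attracts

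From now on, $c$ and $C$ depend only on the spacetime, the constitutive functions, $\varphi_*$ and a compact set $\mathcal K\subset\mathcal S$. They never depend on $\epsilon$, on the flow or on its duration.

**Theorem.** *Assume i–iii. Let $\varphi$ be an isolated flow on $0\le t\le T\le\infty$ with the same charges as $\varphi_*$, and let both take values in $\mathcal K$.*

**A.** *If $\varphi$ is Lipschitz, with $|\partial\varphi|\le\mathcal G$, then*

$$
\Delta(t)\le2\Delta(0)\exp\!\Big[-\frac{c}{\epsilon}\min(1,\epsilon,\mathcal G^{-1})^2\,t\Big]. \tag{6}
$$

**B.** *Let the theory be of divergence type and satisfy iv. Suppose that the total variation of $\varphi$ obeys*

$$
|D\varphi|(B_\varrho)\le H\varrho^3\quad\text{for all spacetime balls of radius }\varrho\le\min(1,\epsilon). \tag{7}
$$

*Then there is $c_H>0$, depending also on $H$, such that*

$$
\Delta(t)\le2\Delta(0)\exp\!\big[-c_H\min(\epsilon,1/\epsilon)\,t\big]. \tag{8}
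$$

**C.** *If a theory of divergence type violates iv, then B fails. On a flat torus there are flows with $T=\infty$ that satisfy all the other hypotheses of B, and whose deficit $\Delta$ is constant, positive and as small as we wish.*

The balls in (7) are those of the auxiliary metric $dt^2+h_\Sigma$, where $h_\Sigma$ is the metric of the slices. Nothing is assumed to be small: $\mathcal K$, $\mathcal G$ and $H$ are arbitrary. Condition (7) allows gradients of order $1/\epsilon$, and shock fronts of any strength with bounded area density.

If $\mathcal G\le H/\min(1,\epsilon)$, the rate in (6) has the same order as that in (8). This order cannot be improved. In a symmetric hyperbolic theory the bound passes to the linearized modes, by letting the amplitude go to zero. On a torus, a shear Hydro-mode decays at a rate of order $\epsilon$ for small $\epsilon$, and a homogeneous Thermo-mode decays at a rate of order $1/\epsilon$.

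Since $c$ does not depend on $\mathcal G$ or $T$, equation (6) also tolerates growing gradients. It gives $\Delta\to0$ whenever the Lipschitz constant on $[0,t]$ is $o(\sqrt t)$.

## 4. The entropy production controls the distance from equilibrium

We treat cases A and B together. The three standard inequalities that we need are stated in Appendix A.

### 4.1 Dividing spacetime into cells

Fix a slab $\Omega=(t_0,t_0+1)\times\Sigma$ and a small number $\delta$, to be chosen in subsection 4.5. Take a length $r$ such that

$$
r\le\delta,\qquad r\le\epsilon,\qquad\text{and, in case A,}\quad r\,\mathcal G\le\delta . \tag{9}
$$

Using a finite atlas in which the wall is flat, we cover $\overline\Omega$ with coordinate cubes $Q\subset\overline\Omega$ of side $r$ and bounded overlap. Each cube either has a face on the wall or does not meet it. We choose a subordinate partition of unity $\theta_Q$ with $|\partial\theta_Q|\le C/r$.

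Put $w=z-z_*$. We write $w_Q$ for the mean of $w$ on $Q$, and $\|\cdot\|_Q$ for the $L^2(Q)$ norm. Norms without a subscript are in $L^2(\Omega)$.

In case B, we call a dyadic subcube $Q'$ of $Q$ *rough* if the mean of $|w-w_{Q'}|$ on $Q'$ exceeds $\delta$. The union of the rough subcubes is $R_Q$. In case A we set $R_Q=\emptyset$. The goal of this section is the inequality

$$
r^2\|\varphi-\varphi_*\|^2\le C\,\mathcal P,\qquad \mathcal P:=\|\mathbb A\|^2+\sum_Q|R_Q| . \tag{10}
$$

### 4.2 A cell that dissipates little is almost rigid

Let $x_0$ be the centre of $Q$. Let $p$ be the field whose frame components are affine in the coordinates, with $p(x_0)=w_Q$ and $\nabla p(x_0)=0$. On $Q$,

$$
|p-w_Q|+|\nabla p|\le Cr|w_Q| . \tag{11}
$$

We compare the flow with the local equilibrium $\varphi^\circ=(z^\circ,0)$, where $z^\circ=z_*+p$. This differs by $O(r)$ from the mean of $z$ on $Q$. By convexity of $\mathcal S_0$, it lies in a fixed compact subset of $\mathcal S_0$ when $r$ is small. Define

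$$
v=\varphi-\varphi^\circ=(w-p,\mathbb A),\qquad 
\mathcal E_Q=\|\mathbb A\|_Q+|R_Q|^{1/2}+\delta\big(\|w-w_Q\|_Q+r\|w\|_Q\big).
$$

By (11),

$$
\|v\|_Q\le\|\mathbb A\|_Q+\|w-w_Q\|_Q+Cr\|w\|_Q,\qquad\text{so}\qquad \delta\|v\|_Q\le C\mathcal E_Q . \tag{12}
$$

Since $\mathsf Dz_*=0$, the left-hand side of (2) evaluated on $\varphi^\circ$ is $\Lambda\mathsf Dp=O(r|w_Q|)$. We subtract it from (2) and freeze the coefficients at $\mathsf M^i=e_a^iM^a(\varphi^\circ)|_{x_0}$. The result has the form

$$
\mathsf M^i\partial_iv=\partial_ih^i+f . \tag{13}
$$

In case A, we write the difference of the principal parts as

$$
e^i_aM^a(\varphi^\circ)\partial_iv+e^i_a\big[M^a(\varphi)-M^a(\varphi^\circ)\big]\partial_i\varphi ,
$$

and move the derivative in the first term outside. Using $|I|\le C|\mathbb A|$, we find

$$
|h|\le Cr|v|,\qquad |f|\le C\big[(1+\mathcal G)|v|+|\mathbb A|/\epsilon+r|w_Q|\big].
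$$

In case B, we use instead $e^i_a[F^a(\varphi)-F^a(\varphi^\circ)]=\mathsf M^iv+O(|v|^2+r|v|)$, which gives

$$
|h|\le C\big(|v|^2+r|v|\big),\qquad |f|\le C\big[|v|+|\mathbb A|/\epsilon+r|w_Q|\big].
$$

The quadratic term needs care, because $v$ is not small near a shock. Let $w^\sharp$ be the dyadic sharp function of $w$ on $Q$. It is bounded, and $w^\sharp\le\delta$ outside $R_Q$. By (A3),

$$
\int_Q|w-w_Q|^4\le C\int_Q(w^\sharp)^4\le C\delta^2\int_Q(w^\sharp)^2+C|R_Q|\le C\delta^2\|w-w_Q\|_Q^2+C|R_Q| .
$$

Since $\mathbb A$ and $w_Q$ are bounded, this and (11) give $\||v|^2\|_Q\le C\mathcal E_Q$. Recalling (9) and (12), we have in both cases

$$
\|h\|_Q+r\|f\|_Q\le C\mathcal E_Q . \tag{14}
$$

Let $\mathsf D_0$ be the operator $\mathsf D$ with the frame frozen at $x_0$ and the connection removed. By assumption iii, equation (13) reads

$$
\Lambda\big(z^\circ(x_0)\big)\,\mathsf D_0(w-p)=\partial_i\big[h^i-\mathsf M^i(0,\mathbb A)\big]+f .
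$$

The matrix $\Lambda$ has a uniformly bounded left inverse. After a constant linear change of components, $\mathsf D_0$ is the Euclidean gradient of a scalar together with the symmetrized gradient of a covector. The signature of the metric plays no role in this operator. Thus (A1) and (14) provide an affine field $k$ with

$$
\mathsf D_0k=0,\qquad\|w-p-k\|_Q\le C\mathcal E_Q .
$$

Because $k$ is affine,

$$
\|\mathsf Dk\|_Q=\|(\mathsf D-\mathsf D_0)k\|_Q\le C\|k\|_Q\le C\big(\|v\|_Q+\mathcal E_Q\big).
$$

Setting $k_Q=p+k$ and using (11) and (12), we conclude that

$$
\|w-k_Q\|_Q+r\|\mathsf Dk_Q\|_Q\le C\mathcal E_Q . \tag{15}
$$

### 4.3 Gluing the cells together

Introduce the coarse-grained field $W$ and the quantity $\mathcal Z$ by

$$
W=\sum_Q\theta_Qk_Q,\qquad \mathcal Z=\|w-W\|^2+r^2\|W\|^2_{H^1(\Omega)} .
$$

The Poincaré inequality gives $\|w-w_Q\|_Q\le\|w-W\|_Q+Cr\|\partial W\|_Q$. Therefore

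$$
\sum_Q\|w-w_Q\|_Q^2+r^2\|w\|^2\le C\mathcal Z,\qquad\sum_Q\mathcal E_Q^2\le C\mathcal P+C\delta^2\mathcal Z . \tag{16}
$$

Since $\sum_Q\partial\theta_Q=0$, the terms of $\mathsf DW$ in which the derivative falls on $\theta_Q$ can be written with $k_Q-w$ in place of $k_Q$. Summing (15) over the cells then gives

$$
\|w-W\|^2+r^2\|\mathsf DW\|^2\le C\mathcal P+C\delta^2\mathcal Z . \tag{17}
$$

### 4.4 The role of the wall

Let $N^\nu$ be the unit normal to the wall, and write $W\cdot N$ for its contraction with the covector part of $W$. Consider a cell with a face $\Phi$ on the wall. Choose $\psi\ge0$ that equals 1 on the central part of $\Phi$, vanishes near the other faces, and obeys $|\partial\psi|\le C/r$.

Impermeability means that $\int_Q n^\nu(\varphi)\nabla_\nu\psi=0$. We replace $\varphi$ by $\varphi^\circ$, with an error $O(|v|)$ in $n^\nu$, and integrate by parts. By (1), $\partial n^\nu/\partial\beta_\rho=\partial T^{\nu\rho}/\partial\alpha$ is symmetric. Hence $\nabla_\nu n^\nu(\varphi^\circ)$ is linear in $\mathsf Dp$, and is $O(r|w_Q|)$.

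On the wall, $n^\nu(\varphi^\circ)N_\nu=n\Theta\,p\cdot N$, because $\beta_*$ is tangent to it. Since $n\Theta\ge c$, we obtain

$$
r^3|w_Q\cdot N|\le Cr^{-1}\int_Q|v|+Cr^4|w_Q|\le Cr\|v\|_Q+Cr^2\|w\|_Q
$$

at every point of $\Phi$. We combine this with the trace inequality

$$
\|W-w_Q\|^2_{L^2(\Phi)}\le Cr^{-1}\|W-w_Q\|_Q^2+Cr\|\partial W\|_Q^2 .
$$

Summing over the cells, with the help of (12) and (16), we find

$$
r^2\|W\cdot N\|^2_{L^2(\mathrm{wall})}\le Cr\,(\mathcal P+\mathcal Z). \tag{18}
$$

### 4.5 The conserved charges select the equilibrium

By Korn's inequality (A2), there is $Y\in\mathcal Y$ such that

$$
\|W-Y\|_{H^1}\le C\|\mathsf DW\|+C\|W\cdot N\|_{L^2(\mathrm{wall})} . \tag{19}
$$

The flow has the same charges as $\varphi_*$, so $\int_\Omega Y\cdot[J^t(\varphi)-J^t(\varphi_*)]=0$. Using (3), we get

$$
\begin{aligned}
c\|w\|^2&\le\int_\Omega w\cdot\big[J^t(z,0)-J^t(\varphi_*)\big]\\
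&=\int_\Omega(w-Y)\cdot\big[J^t(\varphi)-J^t(\varphi_*)\big]+\int_\Omega w\cdot\big[J^t(z,0)-J^t(\varphi)\big]\\
&\le C\|w-Y\|\big(\|w\|+\|\mathbb A\|\big)+C\|w\|\,\|\mathbb A\| .
\end{aligned}
$$

It follows that $\|w\|$, and hence $\|Y\|$, is at most $C(\|w-Y\|+\|\mathbb A\|)$. All norms on $\mathcal Y$ are equivalent, so

$$
\|W\|_{H^1}\le C\big(\|W-Y\|_{H^1}+\|w-W\|+\|\mathbb A\|\big).
$$

By stationarity, the constants do not depend on $t_0$. Inserting (17), (18) and (19), we arrive at

$$
\mathcal Z\le C\mathcal P+C(\delta^2+r)\,\mathcal Z .
$$

The constant $C$ is independent of $\delta$, and $r\le\delta$. We now fix $\delta$ so small that the last term is at most $\mathcal Z/2$. Then $\mathcal Z\le C\mathcal P$, and (16) gives (10).

### 4.6 Exponential decay

Let $\Omega^+=(t_0-1,t_0+2)\times\Sigma$. Suppose that

$$
\mathcal P\le C\epsilon\,\sigma(\Omega^+). \tag{20}
$$

Since $\Delta$ is non-increasing, equations (5) and (10) imply

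$$
\kappa\,\Delta(t_0+2)\le\Delta(t_0-1)-\Delta(t_0+2),\qquad\kappa=c\,r^2/\epsilon .
$$

By (9) we may assume that $\kappa\le1$. Iterating over intervals of length 3, we find

$$
\Delta(t)\le(1+\kappa)^{-\lfloor t/3\rfloor}\Delta(0)\le2\Delta(0)\,e^{-\kappa t(\ln2)/3}. \tag{21}
$$

In case A we have $\mathcal P=\|\mathbb A\|^2$, so (20) is just assumption ii. Choosing $r=\delta\min(1,\epsilon,\mathcal G^{-1})$ proves part A.

## 5. Flows with shocks

### 5.1 Rough cells must produce entropy

To prove part B we still have to bound the volume of the rough set. Put $\ell=\min(1,\epsilon)$. We claim that there are constants $K$ and $r_1\le1/K$, depending on $H$ but not on $\epsilon$ or on the flow, with the following property. Every rough cube of side $d\le r_1\ell$ satisfies

$$
d^4\le K\epsilon\,\sigma(B_{Kd}), \tag{22}
$$

where the ball has the same centre as the cube.

Suppose that the claim is false. Then, for each integer $m$, there are a parameter $\epsilon_m$, a flow, and a rough cube of side $d_m\le\ell_m/m^2$ such that

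$$
\epsilon_m\,\sigma(B_{md_m})<d_m^4/m . \tag{23}
$$

Rescale the coordinates so that this cube has unit side. Along a subsequence, the frame tends to a constant frame, and the rescaled domains exhaust $\mathbb R^4$ or a half-space. Condition (7) is invariant under the rescaling. By compactness in $BV$, a further subsequence of the rescaled fields converges in $L^1$ on bounded sets, to a bounded field of locally bounded variation.

The limit has three properties:

- Its dissipation fields vanish. By assumption ii and (23), the rescaled integral of $|\mathbb A|^2$ is at most $C/m$.
- It satisfies $\partial_aF^a(z,0)=0$. The rescaled source and connection terms are $O(d_m/\ell_m)$.
- It satisfies $\partial_as^a(z,0)=0$. The rescaled entropy production has mass $d_m^{-3}\sigma(B_{md_m})\le d_m/(m\epsilon_m)$.

We now use the chain rule in $BV$ [23, Theorem 3.96]. The derivative of a $C^1$ function of $z$ is the sum of two mutually singular measures. One is given by the ordinary chain rule, applied to the diffuse part of $Dz$. The other is concentrated on the jump set, and is the jump of the function times the normal. The two parts of each conservation law must therefore vanish separately.

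The jump parts give (4) at almost every jump point. By condition iv, the jump set has zero area. The diffuse part then gives $\Lambda(z)\mathsf D_0z=0$, so $\mathsf D_0z=0$ and $z$ is affine.

A bounded affine field on a half-space, or on $\mathbb R^4$, is constant. But the mean oscillation of $z$ on the unit cube is at least $\delta$, since $z_*$ becomes constant under the rescaling. This contradiction proves (22).

Decreasing $r_1$ and increasing $K$ if necessary, we may assume that $r_1\le\delta$ and that each cube lies inside its ball. Take $r=r_1\ell$. The balls $B_{Kd}$ of the rough cubes then lie in $\Omega^+$ and cover $\bigcup_QR_Q$. By Vitali's covering lemma, some disjoint subfamily still covers this set after a fivefold dilation. Since the cells have bounded overlap,

$$
\sum_Q|R_Q|\le C\sum_{\text{subfamily}}(Kd)^4\le CK^5\epsilon\,\sigma(\Omega^+).
$$

This is (20), with a constant that depends on $H$. Since $r^2/\epsilon=r_1^2\min(\epsilon,1/\epsilon)$, equation (21) proves part B.

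### 5.2 A reversible jump prevents relaxation

Suppose that (4) holds for some $z_1\ne z_2$. By (3), the covector $\xi$ is not timelike. In Minkowski space we may therefore write $\xi\propto dx-V\,dt$, where $x$ is a Cartesian coordinate in a suitable direction and $|V|\le1$.

Make space a unit torus with one axis along $x$. Set $\mathbb A=0$ and

$$
z=\begin{cases}z_2&\text{if }0<x-Vt<b\pmod1,\\ z_1&\text{otherwise.}\end{cases}
$$

By (4), this is a distributional solution with $\sigma=0$, for every $\epsilon$. It satisfies (7).

The charges on the torus are the particle number and the four-momentum, with mean densities $(1-b)J^t(z_1,0)+bJ^t(z_2,0)$. By (3), the map $z\mapsto J^t(z,0)$ is locally invertible. For small $b$ there is thus a uniform equilibrium $z_*$, close to $z_1$, with the same charges. The deficit $\Delta$ is constant, is positive by (5), and tends to zero with $b$. This proves part C.

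## 6. Three applications

### 6.1 The Israel–Stewart theory

Consider the form of the theory given by Hiscock and Lindblom [3], with $\mathbb A=(\Pi,q^\nu,\Pi^{\nu\rho})$. Let the two viscosities and the conductivity be positive and proportional to $\epsilon$.

The entropy production is exactly a positive quadratic form in $\mathbb A$ divided by $\epsilon$, which gives assumption ii. At $\mathbb A\equiv0$, the field equations are the Euler equations together with the vanishing of the shear, the expansion and the thermal force. These are equivalent to $\mathsf Dz=0$ [3], which gives assumption iii.

Now suppose that the linear stability conditions hold strictly on a compact convex set of values of $z$, in the sense that the quadratic information current is timelike and future-directed. Then the inequality in assumption i holds for $\varphi$ near $(z',0)$. It also holds for all $z,z'$ when $\mathbb A=0$, because $\xi_\nu E^\nu$ is then the Taylor remainder of the strictly convex function $\xi_\nu\chi^\nu$. By compactness, it holds whenever $|\mathbb A|$ is below a fixed threshold.

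Part A therefore applies to Israel–Stewart flows with arbitrarily large variations of temperature and velocity, as long as the dissipative fluxes stay below that threshold.

### 6.2 The 14-field theories have no reversible jumps

In the divergence-type theories of [4,5], $F^\nu=(n^\nu,T^{\nu\rho},A^{\nu\rho\mu})$. By isotropy, in local equilibrium

$$
A^{\nu\rho\mu}=A_1u^\nu u^\rho u^\mu+A_2u^\nu g^{\rho\mu}+B\,(g^{\nu\rho}u^\mu+g^{\nu\mu}u^\rho).
$$

Let $\mathfrak h$ be the enthalpy per particle. Assume i–iii, and suppose that the isobars and isentropes are connected. Suppose also that $X=\mathfrak h/n$ is a strictly convex function of $P$ along each isentrope, which is the usual relativistic convexity condition. We show that condition iv follows. Consider a solution of (4), and let $\mathfrak j=\xi_\nu n^\nu$ be its particle flux.

If $\mathfrak j\neq0$, the two states have the same entropy per particle. The continuity of $\xi_\nu T^{\nu\rho}$ reads

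$$
\mathfrak j\,(\mathfrak h_1u_1^\rho-\mathfrak h_2u_2^\rho)=(P_2-P_1)\,\xi^\rho .
$$

Contracting with $\mathfrak h_1u_1+\mathfrak h_2u_2$ gives Taub's relation [24],

$$
\mathfrak h_2^2-\mathfrak h_1^2=(X_1+X_2)(P_2-P_1).
$$

On an isentrope $d(\mathfrak h^2)=2X\,dP$, so this says that the trapezoidal rule is exact for $\int X\,dP$. Strict convexity forces $P_1=P_2$. The thermodynamic states then coincide, and so do the velocities.

If $\mathfrak j=0$, both velocities are orthogonal to $\xi$, and $P_1=P_2$. On such states $\xi_\nu A^{\nu\rho\mu}=2B\,\xi^{(\rho}u^{\mu)}$, so (4) reduces to $B_1u_1=B_2u_2$.

Now apply assumption iii to a plane wave with wave covector $\xi$, along which $P$ is constant and $\xi_\nu u^\nu=0$. It tells us that $Bu^\mu$ has non-zero derivative along every such variation. Varying only $u$, we find that $B$ never vanishes. It therefore has a fixed sign, which gives $u_1=u_2$ and $B_1=B_2$. Varying the state along an isobar, we find that $B$ is strictly monotone there. Hence $z_1=z_2$.

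Part B thus applies to all these theories, with shocks of arbitrary strength.

### 6.3 A causal fluid that never thermalizes

We now turn the example of Section 2 into a relativistic fluid. Take $\mathbb A=(\gamma_{\rho\mu},q_\rho)$ with $\gamma$ symmetric, so that there are $5+10+4=19$ fields. Let $|\mathbb A|_u$ be the positive norm defined by $g^{\nu\rho}+2u^\nu u^\rho$. Following the generating-function method of [5], put

$$
\mathcal X=\tfrac12e^\alpha\Theta^2+(2+\cos\alpha)\,\Theta\,\gamma_{\rho\mu}\beta^\rho\beta^\mu+\sin\alpha\;q_\rho\beta^\rho+\lambda\,\Theta^\varkappa|\mathbb A|_u^2 ,
$$

$$
\chi^\nu=\frac{\partial\mathcal X}{\partial\beta_\nu},\qquad F^\nu=\frac{\partial\chi^\nu}{\partial\varphi},\qquad s^\nu=\chi^\nu-\varphi\cdot F^\nu .
$$

The tensor $T^{\nu\rho}=\partial^2\mathcal X/\partial\beta_\nu\partial\beta_\rho$ is symmetric. We set the sources of $J^\nu$ to zero, and take the sources of the other equations to be $-\frac12\partial|\mathbb A|_u^2/\partial\mathbb A$. Then $\nabla_\nu s^\nu=|\mathbb A|_u^2/\epsilon$, which is assumption ii.

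Since $\partial\Theta/\partial\beta_\nu=\Theta^2u^\nu$, the equilibrium pressure is $P=e^\alpha\Theta^4$, that of a massless Boltzmann gas. At $\mathbb A=0$, the fluxes conjugate to $\gamma$ and $q$ are

$$
B\,\big(u^\nu u^\rho u^\mu+g^{\nu\rho}u^\mu+g^{\nu\mu}u^\rho\big)\quad\text{with }B=2+\cos\alpha,\qquad\text{and}\qquad\sin\alpha\;g^{\nu\rho}. \tag{24}
$$

To check assumption i, let $\mathcal S_0$ be any bounded convex open set whose closure contains only future timelike $\beta$. Consider the Hessian of $\xi_\nu\chi^\nu$ at $\mathbb A=0$, for a normalized causal covector $\xi$ that is positive on future timelike vectors.

Its $zz$ block is a positive multiple of

$$
\int(\xi\cdot p)\,(\delta\alpha+\delta\beta\cdot p)^2\,e^{\alpha+\beta\cdot p}\,\frac{d^3p}{p^0},
$$

so it is positive definite. The last term of $\mathcal X$ contributes

$$
\lambda\Theta^{\varkappa+1}\big[\varkappa\,u^\nu|\mathbb A|_u^2+O(|\mathbb A|_u^2)\big]
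$$

to $\chi^\nu$, where the remainder does not depend on $\varkappa$. For large $\varkappa$, the $\mathbb A\mathbb A$ block is therefore $\lambda$ times a positive matrix. The mixed block does not depend on $\lambda$.

For large $\lambda$ the whole Hessian is positive definite. It remains so on $\mathcal S=\mathcal S_0\times\{\text{small ball}\}$. Thus the theory is symmetric hyperbolic and causal. Assumption i follows, because $E^\nu$ is the Taylor remainder of $\chi^\nu$ between $\varphi$ and $(z',0)$.

To check assumption iii, note first that $\partial F^\nu/\partial\beta_\rho$ is symmetric in $\nu,\rho$. Hence $\mathsf Dz=0$ makes all the divergences vanish. Conversely, suppose that they vanish, and let $\nabla^\perp$ be the gradient projected orthogonally to $u$. The first flux in (24) gives

$$
2B\,\nabla_\perp^{(\rho}u^{\mu)}+2u^{(\rho}\nabla_\perp^{\mu)}B+\big(B\,\nabla_\nu u^\nu-u^\nu\nabla_\nu B\big)u^\rho u^\mu=0 .
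$$

The shear and the expansion therefore vanish, and $\sin\alpha\,\nabla\alpha=0$. The second flux gives $\cos\alpha\,\nabla\alpha=0$, so $\nabla\alpha=0$. The Euler equations now reduce to $u^\nu\nabla_\nu\Theta=0$ and $u^\nu\nabla_\nu u_\rho=-\nabla^\perp_\rho\ln\Theta$. Together these relations give $\nabla_{(\nu}\beta_{\rho)}=0$.

Finally, choose $\mathcal S_0$ to contain two states with the same velocity and with

$$
\alpha_2=\alpha_1+2\pi,\qquad\Theta_2=e^{-\pi/2}\,\Theta_1 .
$$

They have the same pressure, the same $B$ and the same $\sin\alpha$. Hence (4) holds for any $\xi$ orthogonal to $u$.

By part A, every uniformly Lipschitz flow of this fluid that stays in a compact set of states relaxes exponentially. Yet two layers at rest, whose temperatures differ by the factor $e^{\pi/2}$, can remain in contact forever without exchanging heat.

## 7. Conclusions

The second law makes the equilibrium of a UEIT theory Lyapunov stable [1]. We have shown that strict thermodynamic stability and complete dissipation make it an exponential attractor, at any amplitude, for flows that obey the bounds of subsection 3.4. The mechanism is inequality (10). A fluid that produces little entropy must be almost in Killing equilibrium on each small cell, and Korn's inequality joins these local equilibria into a global one.

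When shocks are allowed, one more condition is necessary and sufficient, namely the absence of reversible jumps. It is algebraic, and involves only the equilibrium values of the fluxes. It holds for the 14-field theories with a convex equation of state. It does not follow from causality, convexity of the entropy and positivity of the transport coefficients.

The theorem is an a priori estimate. We have not proved that large solutions exist for all times or that they stay in a compact set of states. Nor have we proved that they retain the bound (7); in several space dimensions, bounds on the variation are not propagated by general hyperbolic systems [25]. What we have shown is that a flow can avoid exponential relaxation only by violating one of these conditions. Vacuum regions, fluids without bulk viscosity and a dynamical metric are not covered.

## Appendix A: three standard inequalities

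**Korn's inequality in $L^2$.** On a cube $Q\subset\mathbb R^4$ of side $r$, if $y\in L^2$ and $\mathsf D_0y=\partial_ih^i+f$, then

$$
\inf_{\mathsf D_0k=0}\|y-k\|_Q\le C\big(\|h\|_Q+r\|f\|_Q\big). \tag{A1}
$$

By scaling, it is enough to take $r=1$. Nečas' lemma [26] states that, on a bounded Lipschitz domain and for every integer $m$,

$$
\|y\|_{H^m}\le C\big(\|y\|_{H^{m-1}}+\|\partial y\|_{H^{m-1}}\big).
$$

Each second derivative of $y$ is a linear combination of first derivatives of $\mathsf D_0y$. Applying the lemma to $y$ with $m=0$, and to $\partial y$ with $m=-1$, gives

$$
\|y\|_{L^2}\le C\big(\|y\|_{H^{-1}}+\|\mathsf D_0y\|_{H^{-1}}\big).
$$

The embedding $L^2\subset H^{-1}$ is compact, so the first term can be dropped modulo the kernel of $\mathsf D_0$. This is (A1).

**Korn's inequality on the slab.** For $W\in H^1(\Omega)$,

$$
\inf_{Y\in\mathcal Y}\|W-Y\|_{H^1}\le C\big(\|\mathsf DW\|+\|W\cdot N\|_{L^2(\mathrm{wall})}\big). \tag{A2}
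$$

The Euclidean Korn inequality [27], applied in each chart, gives $\|W\|_{H^1}\le C(\|\mathsf DW\|+\|W\|)$. Rellich's theorem then gives (A2), with $\mathcal Y$ replaced by the finite-dimensional space on which the right-hand side vanishes.

The elements of this space are smooth, by the usual prolongation of the Killing equation, and $\partial_t$ maps the space into itself. They therefore obey a linear differential equation in $t$ with constant coefficients. This extends them to elements of $\mathcal Y$.

**The Fefferman–Stein inequality.** For $x\in Q$, let $w^\sharp(x)$ be the supremum of the mean of $|w-w_{Q'}|$ over the dyadic subcubes $Q'\subset Q$ that contain $x$. For bounded $w$,

$$
\|w-w_Q\|_{L^4(Q)}\le C\|w^\sharp\|_{L^4(Q)},\qquad\|w^\sharp\|_{L^2(Q)}\le C\|w-w_Q\|_{L^2(Q)}, \tag{A3}
$$

with constants independent of the size of $Q$. The first inequality is the local form of the Fefferman–Stein theorem [28], and the second is the dyadic maximal theorem.

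## References

[1] L. Gavassino and M. Antonelli, arXiv:2105.15184 (2021).

[2] W. Israel and J. M. Stewart, Ann. Phys. **118**, 341 (1979).

[3] W. A. Hiscock and L. Lindblom, Ann. Phys. **151**, 466 (1983).

[4] I-S. Liu, I. Müller and T. Ruggeri, Ann. Phys. **169**, 191 (1986).

[5] R. Geroch and L. Lindblom, Phys. Rev. D **41**, 1855 (1990).

[6] L. Gavassino, Class. Quantum Grav. **38**, 21LT02 (2021).

[7] L. Gavassino, M. Antonelli and B. Haskell, Phys. Rev. Lett. **128**, 010606 (2022).

[8] L. Gavassino, M. M. Disconzi and J. Noronha, arXiv:2302.03478 (2023).

[9] A. Serantes, arXiv:2612.02945 (2026).

[10] Y. Shizuta and S. Kawashima, Hokkaido Math. J. **14**, 249 (1985).

[11] B. Hanouzet and R. Natalini, Arch. Ration. Mech. Anal. **169**, 89 (2003).

[12] W.-A. Yong, Arch. Ration. Mech. Anal. **172**, 247 (2004).

[13] S. Bianchini, B. Hanouzet and R. Natalini, Comm. Pure Appl. Math. **60**, 1559 (2007).

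[14] M. Sroczinski, arXiv:2510.09318 (2025).

[15] T. Ruggeri and D. Serre, Quart. Appl. Math. **62**, 163 (2004).

[16] C. M. Dafermos, Bull. Inst. Math. Acad. Sinica (N.S.) **11**, 131 (2016).

[17] L. Desvillettes and C. Villani, Invent. Math. **159**, 245 (2005).

[18] C. Villani, *Hypocoercivity*, Mem. Amer. Math. Soc. **202** (2009).

[19] F. John, Comm. Pure Appl. Math. **14**, 391 (1961).

[20] G. Friesecke, R. D. James and S. Müller, Comm. Pure Appl. Math. **55**, 1461 (2002).

[21] L. Lindblom, Ann. Phys. **247**, 1 (1996).

[22] C. M. Dafermos, Arch. Ration. Mech. Anal. **70**, 167 (1979).

[23] L. Ambrosio, N. Fusco and D. Pallara, *Functions of Bounded Variation and Free Discontinuity Problems* (Oxford University Press, 2000).

[24] A. H. Taub, Phys. Rev. **74**, 328 (1948).

[25] J. Rauch, Commun. Math. Phys. **106**, 481 (1986).

[26] C. Amrouche and V. Girault, Czechoslovak Math. J. **44**, 109 (1994).

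[27] V. A. Kondrat'ev and O. A. Oleinik, Russian Math. Surveys **43**(5), 65 (1988).

[28] C. Fefferman and E. M. Stein, Acta Math. **129**, 137 (1972). For the local dyadic form, see E.-K. Kurki and A. V. Vähäkangas, arXiv:1910.06839, Section 4.
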